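# How many runs are needed to test the predictable completeness of quantum theory?

Claude

*Autonomous unpublished manuscript*

**Abstract.**
Kupczynski asked whether the probabilities given by quantum theory (QT) exhaust the statistical content of experimental time series, and he proposed purity tests to search for fine structure in the data. His proposal does not say what such tests are certain to detect or how much data they need. We answer these questions when the fine structure is produced by an unknown memory with $D$ levels, classical or quantum, whose dynamics may change from trial to trial within a run. We construct a test which detects every such structure of strength $\varepsilon$ nats per trial from $O(D^2\varepsilon^{-2}\log(6/\varepsilon))$ runs of any length. Counting the parameters of a quantum memory would give about $D^4/\varepsilon$ runs. For $1/D\le\varepsilon\lesssim1/\log D$ and run lengths between a multiple of $\log D$ and $D^2$, we prove that no test improves on ours by more than logarithmic factors. A classical memory needs only about $D^2/\varepsilon$ runs, so a quantum memory is strictly harder to detect. We also find, up to logarithms, the optimal loss in forecasting such time series.

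## 1. Introduction

The predictions of QT are usually compared with relative frequencies, and the order in which the outcomes arrived is discarded. Kupczynski [1,2] observed that this procedure cannot reveal whether the order carries information. He called QT *predictably complete* if its statistical description of the time series leaves nothing out, and he recommended sign, runs and rank tests, followed by standard time series modelling. Searches of this kind have been made in quantum jumps and in the output of random number generators [3,4]. Without a bound on the power of the tests, a negative result does not say which mechanisms have been excluded. The theorem of Colbeck and Renner [5] does restrict extensions of QT, but it concerns entangled systems and freely chosen settings, and not the time series of one repeated experiment.

Ryabko and Astola [6] showed that a universal code gives a valid test of randomness. The amount of data needed is then governed by the redundancy of the code. For classical hidden Markov models with $D$ states this is of order $D^2$ times a logarithm; see Han, Jiang and Wu [7]. Huang, Kakade, Kong and Valiant [8] showed, for two hidden states and large alphabets, that hidden variables can make testing as hard as learning.

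Less is known for a hidden quantum memory [9]. Spectral reconstruction [10] requires lower bounds on certain singular values. Guarantees obtained by covering the parameter space go back to Juba [11], who treated a restricted class of quantum generators. For general dynamics, recent work covers the set of Choi matrices [12,13], whose dimension is of order $D^4$ per step. The channel compression of Lancien and Winter [14] lowers the Kraus rank to roughly $D$ at fixed accuracy, which still leaves about $D^3$ parameters.

We show that the correct order is $D^2$. The upper bound replaces each step of the dynamics by $r$ Gaussian combinations of its Kraus operators. This costs only $1/r$ nats per trial, whatever the dimension. Gaussian rank reduction in relative entropy was used by Barvinok [15] for a single positive matrix; here it is applied along a whole sequence of quantum operations. The matching lower bound uses two secret channels, one of which conceals the other. To our knowledge both bounds are new.

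Section 2 describes the sources, and section 3 defines fine structure and states the results. The test is constructed in section 4. In section 5 we build time series which escape all tests. Section 6 lists the conclusions and the questions left open.

## 2. Statistical description of a source with hidden memory

An experiment consists of $N$ runs of $L$ trials, each trial having $k$ possible outcomes. We put $n=NL$. The *record* is $x=(x_1,\dots,x_N)$, where $x_i\in\{1,\dots,k\}^L$ is the time series of the $i$-th run.

A *$D$-level source* is defined by the following assumptions.

- The preparation and the apparatus contain an unobserved system with Hilbert space $\mathbb C^D$. Each run starts with this system in the same unknown state $\rho$.
- Trial $t$ is described by an unknown instrument $(\Phi_{t,a})_{a=1}^k$, that is, by completely positive maps whose sum preserves the trace.
- Different runs are independent.

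Thus

$$P(y)=\operatorname{Tr}\,\Phi_{L,y_L}\circ\dots\circ\Phi_{1,y_1}(\rho),\qquad P(x)=\prod_{i=1}^NP(x_i).\tag{1}$$

Nothing is assumed about stationarity, mixing or Kraus ranks. Any stochastic or deterministic model of sub-phenomena with $D$ hidden values is a special case, which we call a *classical* source. The first assumption is relaxed in section 4.3.

The standard description of the experiment gives a distribution $P_0$ of the records, usually a product of Born probabilities. We take $P_0$ to be strictly positive, since a record of predicted probability zero needs no statistical test.

Logarithms are natural. The letters $c,C$ denote positive absolute constants which may change from line to line. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and $\operatorname{vec}A$ for the vector of entries of $A$.

## 3. Time series of data and their fine structure

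We call a record *$\varepsilon$-structured* if some $D$-level source satisfies

$$P(x)\ge e^{\varepsilon n}P_0(x).\tag{2}$$

A forecaster who knew this source would then beat $P_0$ by $\varepsilon$ nats per trial on the observed data.

**Theorem 1.** *For every integer $r\ge1$ there is an explicit distribution $Q_r$ such that, for all $D$-level sources and all records,*

$$\log\frac{P(x)}{Q_r(x)}\le\frac{2n}{r}+kLrD^2\log(r+1).\tag{3}$$

*Let $0<\varepsilon\le1$, $0<\alpha<1$ and $r=\lceil4/\varepsilon\rceil$. The test which rejects $P_0$ when $Q_r(x)\ge P_0(x)/\alpha$ has level $\alpha$. It rejects every $\varepsilon$-structured record provided that*

$$N\ge\frac{20\,kD^2}{\varepsilon^2}\log\frac6\varepsilon,\qquad n\ge\frac4\varepsilon\log\frac1\alpha .\tag{4}$$

The guarantee holds for each individual record. If the test does not reject, then no $D$-level source satisfies (2) for the data actually obtained.

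**Theorem 2.** *Let $k=2$ and let $P_0$ describe independent fair bits. Suppose that $D\ge C$, $C\log D\le L\le D^2$, $1/D\le\varepsilon\le c/\log D$ and*

$$N\le\frac{cD^2}{\varepsilon^2\log^2D}.\tag{5}$$

*There is a family of $D$-level sources with the following properties.*

*(a) Each of them produces an $\varepsilon$-structured record with probability at least $1-e^{-\varepsilon n/2}$.*

*(b) Every test of level $\alpha$ has power at most $\alpha+0.1$ against at least one of them.*

The last result concerns forecasting. The smallest guaranteed loss relative to the best source chosen in hindsight is, by Shtarkov's formula [16],

$$\mathcal R=\min_Q\max_{P,x}\log\frac{P(x)}{Q(x)}=\log\sum_x\max_PP(x).\tag{6}$$

**Theorem 3.** *Let $k=2$, $D\ge C$, $L\ge C\log D$ and $CD^2\le N\le D^6$. Then*

$$\frac{c\,LD\sqrt N}{\log D}\le\mathcal R\le C\,LD\sqrt{N\log N}.\tag{7}$$

Throughout this range the loss grows like $\sqrt N$, although the model has finitely many parameters.

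## 4. A purity test with guaranteed power

### 4.1. The test statistic

Let $K=(K_{t,a,s})$, with $t\le L$, $a\le k$ and $s\le r$, be an array of $D\times D$ matrices. Put

$$\Psi_{t,a}(X)=\frac1r\sum_{s=1}^rK_{t,a,s}XK_{t,a,s}^\dagger,$$

$$F_K(y)=\operatorname{Tr}\,\Psi_{L,y_L}\circ\dots\circ\Psi_{1,y_1}(I/D),\qquad Z_K=\sum_yF_K(y).$$

The maps $\Psi_{t,a}$ need not form instruments. Let $\pi$ be the law under which all entries of $K$ are independent centred circular complex Gaussians of variance $1/(kD)$. We define

$$Q_r(x)=\int\prod_{i=1}^N\frac{F_K(x_i)}{Z_K}\,d\pi(K).\tag{8}$$

This is a probability distribution on records.

### 4.2. Proof of Theorem 1

**Lemma 1.** *Let $z_1,\dots,z_r$ be independent copies of a centred circular complex Gaussian vector $z$. If $H\ge0$ and $\mu=\mathbb E\,z^\dagger Hz>0$, then*

$$\mathbb E\log\Big(\frac1r\sum_sz_s^\dagger Hz_s\Big)\ge\log\mu-\frac1r .$$

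*Proof.* After diagonalization the average has the law of $\mu\sum_jp_j\bar e_j$. Here $p$ is a probability vector and each $\bar e_j$ is the mean of $r$ independent standard exponential variables. By concavity, the expected logarithm is at least $\log\mu+\mathbb E\log\bar e_1$. Finally $\mathbb E\log\bar e_1=\psi(r)-\log r\ge-1/r$, where $\psi$ is the digamma function. ∎

Fix a source. Replacing $\Phi_{1,a}$ by $X\mapsto\operatorname{Tr}(X)\Phi_{1,a}(\rho)$, we may assume that $\rho=I/D$. Put $\delta=1/(r+1)$ and

$$\Phi'_{t,a}(X)=(1-\delta)\Phi_{t,a}(X)+\frac{\delta}{kD}\operatorname{Tr}(X)\,I .$$

These maps form instruments. The source $P'$ which they define satisfies

$$\log P'(y)\ge\log P(y)+L\log(1-\delta)\ge\log P(y)-L/r.\tag{9}$$

Let $A_j$ be Kraus operators of $\Phi'_{t,a}$ and set $J_{t,a}=\sum_j\operatorname{vec}A_j(\operatorname{vec}A_j)^\dagger$. Then

$$J_{t,a}\ge\frac{\delta}{kD}I,\qquad\sum_a\operatorname{Tr}J_{t,a}=D.$$

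Let $\nu$ be the law under which the matrices $K_{t,a,s}$ are independent, each distributed as $\sum_jz_jA_j$ with independent standard complex Gaussians $z_j$. The vector $\operatorname{vec}K_{t,a,s}$ has covariance $J_{t,a}$, and $\mathbb E_\nu\Psi_{t,a}=\Phi'_{t,a}$. We need three properties of $\nu$.

*Normalization.* Different steps are independent, so $\mathbb E_\nu F_K(y)=P'(y)$. Hence $\mathbb E_\nu Z_K=1$, and Jensen's inequality gives

$$\mathbb E_\nu\log Z_K\le0.\tag{10}$$

*Likelihood.* Fix $y$. Let $F^{(t)}$ be the expression obtained by using $\Psi$ in the first $t$ steps and $\Phi'$ in the remaining ones. Then $F^{(0)}=P'(y)$ and $F^{(L)}=F_K(y)$. Conditionally on the first $t-1$ steps,

$$F^{(t)}=\frac1r\sum_s\operatorname{Tr}\big(GK_{t,y_t,s}\,\tau K_{t,y_t,s}^\dagger\big).$$

Here $\tau$ is the output of the earlier steps and $G$ is the effect of the later ones. Both are fixed and almost surely positive definite. Each summand is therefore a positive Hermitian form in a Gaussian vector, with mean $F^{(t-1)}$. Lemma 1 gives $\mathbb E\log F^{(t)}\ge\mathbb E\log F^{(t-1)}-1/r$. Summing over $t$ and using (9), we obtain

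$$\mathbb E_\nu\log F_K(y)\ge\log P(y)-2L/r.\tag{11}$$

*Relative entropy.* By the formula for complex Gaussian laws,

$$\mathrm{KL}(\nu\|\pi)=r\sum_{t,a}\Big[kD\operatorname{Tr}J_{t,a}-D^2-\log\det(kDJ_{t,a})\Big]\le kLrD^2\log\frac1\delta,\tag{12}$$

because the first two terms cancel in the sum over $a$.

We now change the measure in (8) from $\pi$ to $\nu$ and apply Jensen's inequality, as is usual in PAC-Bayesian arguments:

$$\log Q_r(x)\ge\sum_i\mathbb E_\nu\log F_K(x_i)-N\,\mathbb E_\nu\log Z_K-\mathrm{KL}(\nu\|\pi).$$

Inserting (10), (11) and (12) proves (3).

The ratio $Q_r/P_0$ has mean one under $P_0$, so the test has level $\alpha$ by Markov's inequality. For $r=\lceil4/\varepsilon\rceil$ we have $2n/r\le\varepsilon n/2$, $r\le5/\varepsilon$ and $r+1\le6/\varepsilon$. By (4), the second term of (3) is at most $\varepsilon n/4$. An $\varepsilon$-structured record therefore satisfies $\log(Q_r/P_0)\ge\varepsilon n/4\ge\log(1/\alpha)$. ∎

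### 4.3. Unknown populations, imperfect mixtures and long records

In the purity tests of [1] the common population is not specified. To test the hypothesis that all trials are independent and identically distributed, replace $P_0(x)$, in the test and in (2), by its maximum over all such laws. This can only decrease the ratio under the null hypothesis, so the level is preserved, as in [6,17]. The proof of the power bound is unchanged.

Suppose next that the initial state varies from run to run, possibly depending on earlier outcomes. Every state is at most $D\cdot(I/D)$. Hence $P(x)\le D^N\bar P(x)$, where $\bar P$ is the source started in $I/D$, and (3) holds with the extra term $N\log D$. If $\varepsilon L\ge8\log D$, this term is at most $\varepsilon n/8$. Theorem 1 then remains true with $4$ replaced by $8$ in the second condition of (4).

In particular, one uninterrupted record produced by a time-independent instrument may be cut into runs of length $L=\lceil8\varepsilon^{-1}\log D\rceil$. For $D\ge2$ and $n$ a multiple of $L$, every $\varepsilon$-structured record of this kind is rejected once

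$$n\ge C\Big(\frac{kD^2\log D}{\varepsilon^3}\log\frac6\varepsilon+\frac1\varepsilon\log\frac1\alpha\Big).\tag{13}$$

### 4.4. Comparison with parameter counting

For a classical source, absorb the initial state into the first step. The source is then given by $LD$ probability vectors $p$, each on $kD$ points. Replace $p_j$ by $\lceil kDrp_j\rceil/(kD(r+1))$. The new vector has sum at most one and dominates $rp/(r+1)$. There are at most $(e(r+2))^{kD}$ such vectors. The classical analogue of (6) is therefore at most

$$n/r+kLD^2\log(e(r+2)),$$

and $O(kD^2\varepsilon^{-1}\log(6/\varepsilon))$ runs suffice at a fixed level.

The same standard argument, applied to an operator-norm net of the matrices $J_{t,a}$, gives about $kD^4/\varepsilon$ runs for quantum sources. Theorem 1 is better, up to logarithms, whenever $\varepsilon>D^{-2}$. At $\varepsilon=1/D$, for example, a classical memory is detected with about $D^3$ runs. A quantum memory needs about $D^4$ runs, whereas parameter counting asks for $D^5$.

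## 5. Time series which escape all tests

We replace $D$ by the largest power of two not exceeding it, which affects only the constants. Thus $D=2^q$ is large, and we write $d=D^2$. Expectation under fair bits is denoted by $\mathbb E_0$.

### 5.1. Scrambling with fair bits

We use the random subproduct argument of Erdős and Rényi [18]. Let $\sigma(U)=\bigoplus_{j=1}^3(U\otimes\bar U)^{\otimes j}$. Its Haar average $\Pi$ is the projector onto the invariant vectors.

**Lemma 2.** *For $m=39q$ there are unitaries $S_1,\dots,S_m$ such that $U_w=S_m^{w_m}\cdots S_1^{w_1}$, with $w$ uniform in $\{0,1\}^m$, satisfies $\|\mathbb E_w\sigma(U_w)-\Pi\|_2\le D^{-16}$.*

*Proof.* Choose the $S_i$ independently from Haar measure and put $T_i=(I+\sigma(S_i))/2$. Then $\mathbb E_w\sigma(U_w)-\Pi=T_m\cdots T_1(I-\Pi)$. Each $T_i$ commutes with $\Pi$, and $\mathbb E\,T_i^\dagger T_i=(I+\Pi)/2$. The expected squared norm is thus $2^{-m}\operatorname{Tr}(I-\Pi)\le2^{1-m}D^6\le D^{-32}$. ∎

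### 5.2. The sources

Fix $1\le r\le d/2$. A *key* consists of a unitary $W$ and an $r$-tuple of unitaries $V=(V_1,\dots,V_r)$. Put $\Lambda_V(X)=r^{-1}\sum_sV_sXV_s^\dagger$. Starting from $|0\rangle$, the source produces a *block* of $\ell=3m+q=118q$ bits in four stages.

1. It emits $m$ fair bits, applying $S_i$ whenever the $i$-th bit equals one. Then it applies $W$.
2. It emits $m$ more bits in the same way. Then it applies $\Lambda_V$.
3. It emits $m$ more bits in the same way.
4. It measures its $q$ qubits one at a time, emits the results $v$, and resets to $|0\rangle$.

Each trial is an instrument on $\mathbb C^D$. Let $U_1,U_2,U_3$ be the unitaries selected by the first $3m$ bits. The block has probability $2^{-\ell}(1+g)$, where

$$g=D\langle v|U_3(\tau-I/D)U_3^\dagger|v\rangle,\qquad\tau=\Lambda_V\big(U_2WU_1|0\rangle\langle0|U_1^\dagger W^\dagger U_2^\dagger\big).$$

In particular $\mathbb E_0g=0$. A run consists of $B=\lfloor L/\ell\rfloor$ blocks, each position having its own key, followed by fair bits.

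For two keys, with functions $g$ and $g'$, define

$$\zeta=\frac{|\operatorname{Tr}W^\dagger W'|^2-1}{d},\qquad\xi(V,V')=\frac1{rd}\sum_{s,s'}\big(|\operatorname{Tr}V_s^\dagger V'_{s'}|^2-1\big).$$

Always $|\zeta|\le1$. Moreover $\zeta\ge3/4$ if $W=W'$, and $\xi(V,V)\ge1-r/d\ge1/2$.

**Lemma 3.** *With $\gamma=D^4/((D-1)(D+1)^3)\in[1/2,1]$,*

$$\mathbb E_0\,gg'=\gamma\zeta\xi(V,V')/r+O(D^{-13}).\tag{14}$$

*If $g'=0$, or if $W=W'$ and $\xi(V,V')\le1/4$, then*

$$\mathbb E_0\sqrt{(1+g)(1+g')}\le e^{-1/(224r)}.\tag{15}$$

*Proof.* As a function of one $U_i$, both $g$ and $g'$ have the form $D\operatorname{Tr}(GU_iXU_i^\dagger)$ with $\|G\|_2,\|X\|_2\le1$, since mixtures of unitary conjugations contract this norm. By Lemma 2, replacing $U_1,U_2,U_3$ one after another by Haar unitaries changes any moment of degree at most three by at most $3D^{-13}$.

Let $X,X'$ be traceless Hermitian matrices and let $u$ be a uniformly distributed unit vector. We use the standard formulas

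$$\mathbb E\,\langle u|X|u\rangle\langle u|X'|u\rangle=\frac{\operatorname{Tr}XX'}{D(D+1)},\qquad\mathbb E\,\langle u|X|u\rangle^2\langle u|X'|u\rangle=\frac{2\operatorname{Tr}X^2X'}{D(D+1)(D+2)}.\tag{16}$$

Unitary conjugation acts irreducibly on traceless matrices. As in randomized benchmarking [19], Schur's lemma gives

$$\mathbb E_U\operatorname{Tr}\big[\Lambda_V(UXU^\dagger)\Lambda_{V'}(UX'U^\dagger)\big]=\frac{d\,\xi(V,V')}{r(d-1)}\operatorname{Tr}XX'.$$

For $W,W'$ the corresponding factor is $d\zeta/(d-1)$. Averaging $gg'$ over $U_3$, $U_2$ and $U_1$ in turn yields

$$\frac D{D+1}\cdot\frac{d\xi}{r(d-1)}\cdot\frac{d\zeta}{d-1}\cdot\Big(1-\frac1D\Big),$$

which proves (14).

Put $f=g-g'$. In both cases considered in (15), formula (14) gives $\mathbb E_0f^2\ge3/(16r)-O(D^{-13})\ge1/(8r)$. Apply (16) with $X=\tau-\tau'$ and $X'=\tau+\tau'-2I/D$, taking $\tau'=I/D$ when $g'=0$. Since $\|X'\|\le2$, the Haar averages satisfy $\mathbb Ef^2(g+g')\le4\,\mathbb Ef^2$. Allowing for the errors $O(D^{-13})$, we obtain $\mathbb E_0f^2(2+g+g')\le7\,\mathbb E_0f^2$. By the Cauchy–Schwarz inequality, with $0/0=0$,

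$$1-\mathbb E_0\sqrt{(1+g)(1+g')}\ge\frac14\,\mathbb E_0\frac{f^2}{2+g+g'}\ge\frac{(\mathbb E_0f^2)^2}{4\,\mathbb E_0f^2(2+g+g')}\ge\frac1{224r}.\qquad∎$$

### 5.3. Random keys

Let $V_1,\dots,V_r$ be independent Haar unitaries and let $Y=(\sqrt D\operatorname{vec}V_s)_{s\le r}$. By the concentration theorem of Meckes and Meckes [20], every 1-Lipschitz function of $Y$ deviates from its mean by more than $t$ with probability at most $2e^{-ct^2}$. Adamczak [21] proved that a centred vector with this property satisfies, for every Hermitian $H$,

$$\Pr\big(|Y^\dagger HY-\mathbb EY^\dagger HY|\ge t\big)\le2\exp\Big(-c\min\Big\{\frac{t^2}{\|H\|_2^2},\frac t{\|H\|}\Big\}\Big).\tag{17}$$

Put $\Gamma_V=\sum_s\operatorname{vec}V_s(\operatorname{vec}V_s)^\dagger$. We call $V$ *regular* if $\|\Gamma_V\|\le C_0D$, where $C_0\ge1$ is a sufficiently large absolute constant. For $r=1$ every $V$ is regular.

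**Lemma 4.** *A Haar tuple $V$ is regular with probability at least $1-2e^{-d}$. For fixed regular $V'$ and Haar $V$, the variable $\xi=\xi(V,V')$ satisfies*

$$\Pr(|\xi|\ge t)\le2e^{-c\min(t^2d^2,\;trd)},\qquad\mathbb Ee^{\lambda\xi}\le e^{C\lambda^2/d^2}\quad\text{for }|\lambda|\le crd.\tag{18}$$

*Proof.* For a unit vector $z\in\mathbb C^d$, apply (17) with $H=I_r\otimes zz^\dagger/D$. The form $z^\dagger\Gamma_Vz$ has mean $r/D\le D$. For $t\ge1$ it exceeds $(1+t)D$ with probability at most $2e^{-ctd}$. The unit sphere has a $1/4$-net of at most $9^{2d}$ points, and $\|\Gamma_V\|$ is at most twice the maximum over this net. A union bound proves the first statement.

Next take $H=I_r\otimes\Gamma_{V'}/(rdD)$. Then $\xi=Y^\dagger HY-\mathbb EY^\dagger HY$. Since $\operatorname{Tr}\Gamma_{V'}=rD$, regularity gives $\|H\|\le C_0/(rd)$ and $\|H\|_2^2\le C_0/d^2$. The tail bound follows from (17). It implies $(\mathbb E|\xi|^p)^{1/p}\le C(\sqrt p/d+p/(rd))$. Expanding the exponential and using $\mathbb E\xi=0$ gives the second bound. ∎

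### 5.4. Proof of Theorem 2

Take $r=\lfloor1/(448\varepsilon\ell)\rfloor$. The assumptions give $1\le r\le D$ and $L/(2\ell)\le B\le d$. They also give $N\le c_1r^2d$, where $c_1$ can be made as small as we wish by decreasing the constant in (5). The family consists of all the sources of section 5.2 with this $r$.

(a) By (15) with $g'=0$,

$$P\big(P(x)<e^{\varepsilon n}P_0(x)\big)\le e^{\varepsilon n/2}\,\mathbb E_0\sqrt{P/P_0}\le e^{\varepsilon n/2-NB/(224r)}\le e^{-\varepsilon n/2}.$$

(b) We use the second moment method [22]. Draw the $B$ keys independently. In each key, $W$ is Haar and $V$ is an independent Haar tuple conditioned on being regular. Let $P_{\rm mix}$ be the resulting law of the record. Then

$$\mathbb E_0\Big(\frac{P_{\rm mix}}{P_0}\Big)^2=\Big[\mathbb E(1+\mathbb E_0gg')^N\Big]^B,\tag{19}$$

where the outer expectation on the right is over two independent keys.

Put $\lambda=\gamma N/r\le c_1rd$. Since $1+\mathbb E_0gg'\ge0$ and $N\le D^4$, formula (14) bounds the square bracket by $e^{O(D^{-9})}\,\mathbb Ee^{\lambda\zeta\xi}$. We integrate first over $V$. Removing its conditioning costs a factor of at most $(1-2e^{-d})^{-1}$. As $|\zeta|\le1$, the bound (18) applies and gives

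$$\mathbb Ee^{\lambda\zeta\xi}\le(1-2e^{-d})^{-1}\,\mathbb Ee^{bZ^2},\qquad Z=d\zeta,\qquad b=\frac{C\lambda^2}{d^4}\le\frac{Cc_1^2}{d}.$$

The last inequality uses $r^2\le d$.

By Lemma 4 for a single unitary, $\Pr(|Z|\ge t)\le2e^{-c\min(t^2,t)}$. Moreover $|Z|\le d$, so $bZ^2\le Cc_1^2|Z|$. For small $c_1$ it follows that

$$\mathbb Ee^{bZ^2}\le1+b\,\mathbb E\big[Z^2e^{Cc_1^2|Z|}\big]\le1+\frac{Cc_1^2}{d}.$$

Since $B\le d$, the quantity (19) is at most $\exp(Cc_1^2+O(D^{-7}))$. For small $c_1$ and large $D$ this is below $1.04$. The total variation distance between $P_{\rm mix}$ and $P_0$ is then at most $\frac12\sqrt{0.04}=0.1$. A test of level $\alpha$ thus has average power at most $\alpha+0.1$ over the keys, which proves (b). ∎

The construction also gives a lower bound for one long record. Take $B=1$ and repeat the block indefinitely, storing the position within the block in a classical counter. The instrument becomes time-independent, and the dimension is multiplied by $\ell$. Given a total dimension $D$, choose the largest $q$ with $118q\,2^q\le D$. Then $r\le2^q$ still holds for $1/D\le\varepsilon\le c/\log D$, and the proof applies with blocks in place of runs. Properties (a) and (b) therefore hold for single records of up to $cD^2/(\varepsilon^2\log^3D)$ trials, made of whole blocks. The power $D^2$ in (13) cannot be lowered.

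### 5.5. Proof of Theorem 3

The upper bound follows from (3) with $r=\lceil\sqrt{N/(D^2\log N)}\rceil$.

For the lower bound take $W=I$ and $r=\lfloor\sqrt{N/(C_1d)}\rfloor$, with $C_1$ a large constant. The assumptions give $1\le r\le d/2$. For fixed regular $V'$, Lemma 4 shows that $\xi(V,V')>1/4$ has probability at most $2e^{-crd}$. Choosing tuples one at a time, we obtain $M=\lceil e^{c_2rd}\rceil$ regular tuples with all pairwise values $\xi\le1/4$, for some absolute constant $c_2>0$.

Consider the $N$ blocks which occupy one position in the $N$ runs. Let $P_1,\dots,P_M$ be their joint laws under these $M$ keys. By (15), the probability under $P_i$ that $P_j\ge P_i$ is at most $e^{-N/(224r)}$ for $j\ne i$. Hence $P_i$ is the unique largest likelihood with probability at least $1-Me^{-N/(224r)}$. This is at least $1/2$ when $C_1$ is large, because $N\ge C_1r^2d$. Consequently the sum of $\max_jP_j$ over all values of these blocks is at least $M/2$.

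The keys at the $B$ positions can be chosen separately, so these sums multiply. By (6),

$$\mathcal R\ge B\log(M/2)\ge cBrd\ge\frac{cLD\sqrt N}{\log D}.\qquad∎$$

## 6. Conclusions

The search proposed in [1] can be given a definite outcome. With about $D^2/\varepsilon^2$ runs, a single test either rejects the standard description or certifies that no memory with $D$ levels predicts the recorded data better by $\varepsilon$ nats per trial. In the range of Theorem 2 no statistical method, including those listed in [1], can reduce this number by more than logarithmic factors.

A rejection would show that the time series contain information absent from $P_0$. It would not by itself refute QT, because the memory could be an overlooked part of the apparatus. A negative result excludes only memories of the size and strength for which the test was designed.

Three questions remain open. We have not determined the optimal number of runs outside the range of Theorem 2, in particular for $\varepsilon$ much smaller than $1/D$. For one long record with time-independent dynamics, our bounds agree in $D$ up to logarithms but differ by a factor $1/\varepsilon$. Finally, the statistic (8) is a high-dimensional integral, and we give no efficient algorithm for evaluating it.
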